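\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\m}{\mathfrak{m}}
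\newcommand{\q}{\mathfrak{q}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Full level structures over perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the naive notion of full level $p^r$ structure, which is not flat on schemes, is flat on perfectoid rings, for $p$-divisible groups of any height and dimension. The same holds for symplectic level structures. It follows that the normalization of the Siegel moduli scheme in level $\Gamma(p^r)$ becomes flat after perfectoidization, and that the perfection of its special fiber is Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the full level structures on an arbitrary $p$-divisible group form a flat space, provided that this space is taken in the category of perfectoid rings. The definition of level structure is that of Katz and Mazur \cite{KM}. There is no restriction on the prime, the level, the height or the dimension.

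We prove the same result for principally polarized groups. This gives a form of the Drinfeld--Katz--Mazur flatness theorem for Siegel moduli schemes of every genus and every level.

\subsection{The flatness problem}
Let $\cG$ be a $p$-divisible group of height $h$ over a $\Z_p$-scheme, and put $\Lambda=(\Z/p^r\Z)^h$. Where $p$ is invertible, the bases of $\cG[p^r]$ form a finite \'etale cover of the base. One would like to extend this cover to a closed subspace of $\uHom(\Lambda,\cG[p^r])$ that is flat over the base and is defined by an explicit condition. In dimension one this was done by Drinfeld \cite{D} and Katz--Mazur \cite{KM}. The problem in higher dimension is the one raised by Kottwitz and Wake in \cite[\S1]{KW}.

\subsection{Earlier work}
The definition of Katz and Mazur makes sense for any finite flat group scheme, but Chai and Norman \cite[Appendix]{CN} found that it is not flat for $\mu_p\times\mu_p$. Wake \cite{W} obtained a flat scheme for that group by imposing conditions on both rows and columns. Kottwitz and Wake \cite{KW} constructed a flat scheme of primitive elements for every $\cG$, which accounts for one vector of a basis. Guan \cite{G} treated the square of a group of height one. He also showed, using an example of Kottwitz and Wake, that no flat notion exists on the stack of all finite flat commutative group schemes. For models of Shimura varieties at the intermediate level $\Gamma_1(p)$, see \cite{Ma,PR}.

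There are also general results in commutative algebra. By almost purity, the perfectoidization of a finite cover that is \'etale away from $p$ is \emph{almost} flat \cite[Theorem 10.9]{BS}. This ignores the special fiber, and says nothing over a base of characteristic $p$. Actual Cohen--Macaulayness is known for perfectoidizations of complete intersections \cite{BMP}, and for the completed absolute integral closure \cite{B}. Neither result applies to the spaces considered here.

\subsection{Full homomorphisms}
We call a homomorphism $\varphi:\Lambda\to\cG[p^r](T)$ \emph{full} if $\Lambda\to\cG[p^r](y)$ is surjective for every geometric point $y$ of $T$. For reduced $T$ this says exactly that the $\varphi(v)$ are a full set of sections in the sense of \cite[\S\S1.8--1.9]{KM}. For example, over a reduced base:
\begin{itemize}
\item if $\cG$ is \'etale, the full homomorphisms are the isomorphisms;
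\item if $\cG=\mu_{p^\infty}$, they are the roots of the cyclotomic polynomial $\Phi_{p^r}$;
\item if $\cG$ comes from an elliptic curve, they are the Drinfeld bases.
\end{itemize}

Suppose that $\cG$ is principally polarized of height $2g$, and give $\Lambda$ its standard alternating form. We call a full $\varphi$ \emph{symplectic} if it is a similitude for the Weil pairing at each geometric point of characteristic $0$, and if $\ker\varphi_y\supset(\ker\varphi_y)^\perp$ at each geometric point $y$ of characteristic $p$.

Perfectoid rings are meant in the integral sense of \cite{BS}. They are reduced, and they include all perfect $\F_p$-algebras.

\begin{theorem}\label{thm:main}
Let $\cG$ be a $p$-divisible group of height $h$ over a perfectoid ring $S$, and let $r\ge1$.
\begin{enumerate}
\item The functor that sends a perfectoid $S$-algebra $S'$ to the set of full homomorphisms $\Lambda\to\cG[p^r](S')$ is represented by a perfectoid $S$-algebra that is $p$-completely faithfully flat over $S$.
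\item If $\cG$ is principally polarized, the same is true of the functor of symplectic full homomorphisms.
\end{enumerate}
\end{theorem}

The representing algebra is the perfectoidization of a closed subscheme of $\uHom(\Lambda,\cG[p^r])$. Thus the failure of flatness found by Chai and Norman always disappears on perfectoidization. The algebra is in general not finitely presented, and we do not obtain a flat scheme of level structures over a Noetherian base.

\subsection{Summary}
Dieudonn\'e theory turns Theorem \ref{thm:main} into a statement about Frobenius-linear equations over a perfect ring. By the correspondence reviewed in Section \ref{sec:review}, flatness is then a property of an \'etale $\F_p$-sheaf, and our sheaves depend only on the \'etale part of the group.

Section \ref{sec:GL} treats the unpolarized case. A computation of weights shows that flatness cannot first fail at a group whose tangent space has dimension at least two. The remaining groups embed in a curve, and Drinfeld's argument applies to them.

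Section \ref{sec:Sp} treats the symplectic case. At level $p$ the obstruction to flatness is a representation of $\GSp_{2g}(\F_p)$, and we use the Steinberg module to show that it has no simple submodule. The passage to level $p^r$ rests on a bound for the syzygies of polynomial functors. Section \ref{sec:perfd} returns to mixed characteristic.

\subsection{Applications to Shimura varieties}
Let $\cA/\Z_p$ be the moduli scheme of principally polarized abelian schemes of dimension $g$, with a full level structure of level at least $3$ and prime to $p$. Let $\cA(p^r)$ be its normalization in the $\GSp(\Lambda)$-cover of the generic fiber.

\begin{theorem}\label{thm:siegel}
For all $p$, $g$ and $r$, the following hold.
\begin{enumerate}
\item For $S$ perfectoid and any map $\Spec S\to\cA$, the perfectoidization of $\cA(p^r)\times_\cA\Spec S$ classifies symplectic full homomorphisms, and is $p$-completely faithfully flat over $S$.
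\item The perfection of $\cA(p^r)_{\F_p}$ is faithfully flat over $\cA_{\F_p}$.
\item Let $O=W(\overline\F_p)[[t_1,\dots,t_d]]$ be the completion of $\cA$ at an $\overline\F_p$-point, and let $O_r$ be the finite $O$-algebra defined by $\cA(p^r)$. Then
\[
O_r[1/p]\otimes_O O[p^{1/p^\infty},t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}]
\]
contains an integral extension of $O_r$ that is faithfully flat over $O$.
\end{enumerate}
\end{theorem}

Since $\cA$ is smooth, (2) says that the perfected special fiber is Cohen--Macaulay. Part (3) gives an explicit big Cohen--Macaulay algebra for $O_r$. By Bhatt's theorem \cite{B}, some finite cover kills the local cohomology of $O_r$ below the top degree. Here it is enough to adjoin roots of the coordinates and normalize.

\section{Review of Frobenius modules}\label{sec:review}

In this section $R$ is a perfect $\F_p$-algebra. A \emph{sheaf} is an \'etale sheaf of $\F_p$-vector spaces on $\Spec R$. We write $\sigma$ for the Frobenius of $R$ and of $W_r(R)$, and put $\kappa=\overline\F_p$.

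\subsection{The Riemann--Hilbert functor}
A \emph{Frobenius module} is a module $N$ with a $\sigma$-linear endomorphism $F$. Its fixed vectors form a sheaf $\Sol(N)$. If $N$ is finite free, then $\Sol(N)$ is represented by an affine \'etale scheme. At a geometric point $y$, with algebraically closed field $\Omega$, one has
\begin{equation}\label{eq:fitting}
N_y=(\Sol(N)_y\otimes\Omega)\oplus N_y^{\mathrm{nil}},
\end{equation}
with $F$ nilpotent on the second summand. The same holds for finite free Frobenius modules over $W_r(\Omega)$, where the fixed vectors form a free $\Z/p^r\Z$-module.

Bhatt and Lurie \cite{BL} construct an exact functor $\RH$ from sheaves to $R$-modules with bijective Frobenius. We use the following properties.
\begin{itemize}
\item $\RH$ takes pullback along a map of perfect rings to derived extension of scalars, and tensor products to derived tensor products.
\item If $\pi:\Spec B\to\Spec R$ is integral, then $\RH(\pi_*\F_p)=B_\perf$.
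\item If $N$ is finite free, then $\RH(\Sol N)=\varinjlim_F N$, a flat $R$-module.
\end{itemize}

Let $\fd\cF$ denote the flat dimension of $\RH(\cF)$, and call $\cF$ \emph{flat} if $\RH(\cF)$ is flat. Pullback does not increase $\fd$, and faithfully flat pullback preserves it.

If $R$ is the perfection of a smooth algebra over a perfect field, then $R$ has finite weak global dimension. In that case a right resolution $0\to\cF\to\cF^0\to\cF^1\to\cdots$, even an infinite one, gives
\begin{equation}\label{eq:res}
\fd\cF\le\sup_s\,(\fd\cF^s-s).
\end{equation}

\begin{lemma}\label{lem:shriek}
Let $a\in R$, let $j:\Spec R[1/a]\to\Spec R$ be the inclusion, and let $\mathcal L$ be a finite locally constant sheaf on $\Spec R[1/a]$. Then $j_!\mathcal L$ is flat.
\end{lemma}

\begin{proof}
We have $\mathcal L=\Sol(N)$ for the finite projective module $N=\mathcal L\otimes\mathcal O$. Add a complement with $F=0$ to make $N$ free. After multiplying a basis by a large power of $a$, the matrix of $F$ comes from a matrix with entries in $aR$. This defines a free Frobenius module over $R$ whose sheaf of fixed vectors is $j_!\mathcal L$.
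\end{proof}

In particular, if $i$ is the complementary closed immersion, then $\fd i_*\F_p\le1$, and so $\fd i_*i^*\cF\le\fd\cF+1$.

\subsection{Local cohomology}
The degree zero argument in the next lemma is familiar from the study of graded rings in characteristic $p$ \cite{FW}.

\begin{lemma}\label{lem:lc}
Let $B$ be a finite algebra over a polynomial ring $O$ over $\kappa$, and let $t\ge0$. The set of primes of $O$ at which $B_\perf$ has flat dimension $>t$ is closed. Suppose that $O$ and $B$ are graded, with variables of positive degree, and that the origin $\m$ is an isolated point of this set. Then some $H^i_\m(B_\perf)$ is nonzero in degree $0$.
\end{lemma}

\begin{proof}
Since Frobenius is bijective on $B_\perf$, its flat dimension is the same over $O$, over each $O^{1/p^e}$, and over $O_\perf$. By \cite{Ch} it is the largest $j$ such that $H_\q^{\operatorname{ht}\q-j}((B_\perf)_\q)\ne0$ for some prime $\q$.

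The module $E^j=\Ext^j_O(B,\omega_O)$ has a Cartier operator dual to Frobenius. The images of its powers stabilize to a coherent submodule $E^j_\infty$ \cite[\S2]{BB}. By local duality, the Matlis dual of $(E^j_\infty)_\q$ is the image of $H_\q^{\operatorname{ht}\q-j}(B_\q)$ in its colimit under Frobenius. So the set in question is the union of the supports of the $E^j_\infty$ for $j>t$.

If $\m$ is isolated in this set, then for some $i$ the image of $H^i_\m(B)$ in $H^i_\m(B_\perf)$ is nonzero and finite-dimensional. Frobenius acts injectively on this image and multiplies degrees by $p$. The image therefore lies in degree $0$.
\end{proof}

\section{Full homomorphisms in characteristic $p$}\label{sec:GL}

We continue with a perfect ring $R$. Let $N$ be a Frobenius module over $W_r(R)$, locally free of rank $h$, and let $U$ be its sheaf of fixed vectors. Let $G_N$ be the perfect group scheme of Frobenius-equivariant linear forms $N\to W_r$. By \eqref{eq:fitting}, $G_N(y)$ is the dual of $U_y$. For $r=1$, $G_N$ is the perfection of a finite locally free group scheme, given locally by equations $x^{(p)}=xB$, where $B$ is the matrix of $F$.

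Fullness is defined for homomorphisms from any finite abelian group, as in the introduction. It is a closed condition. Indeed, the locus where it fails is the image of the complement of finitely many sections, and a finite locally free morphism is open. Except in Corollary \ref{cor:GL}, we take $r=1$ in this section.

\subsection{$\VI$-modules}
A \emph{$\VI_h$-module} is a functor $M$ from $\F_p$-vector spaces of dimension $\le h$, with injective maps, to finite-dimensional $\F_p$-vector spaces. It defines a sheaf $M_N$ with stalks $M(U_y)$, namely the tensor product of $M$, over the source category, with the sheaves $\F_p[\Inj(\F_p^l,U)]$. This construction is exact and commutes with base change. We write $\fd M$ for $\fd M_N$ when $N$ is the universal module over the perfection of the space of $h\times h$ matrices. It bounds $\fd M_N$ for every $N$.

For $0\le l\le h$ put
\[
J_l(U)=\Fun(\Inj(U,\F_p^l),\F_p).
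\]
Since $\Hom(M,J_l)=M(\F_p^l)^\vee$, the $J_l$ are injective, and every indecomposable injective is a summand of one of them. The sheaf $(J_l)_N$ is the direct image of $\F_p$ from the scheme of full homomorphisms $\F_p^l\to G_N$.

Call $M$ \emph{extendable} if it extends to a functor on all linear maps between spaces of dimension $\le h$. Such a functor embeds in a sum of copies of $\Fun(\Hom(-,\F_p^h),\F_p)$, with extendable cokernel. The latter functor corresponds to the flat scheme $G_N^h$. So by \eqref{eq:res}, \emph{extendable modules are flat}. A module concentrated in dimension $h$ is extendable.

Call a partition $\lambda$ with at most $h$ parts \emph{restricted} if $\lambda_i-\lambda_{i+1}\le p-1$ for $1\le i\le h$. Let $L_\lambda$ be the simple strict polynomial functor of highest weight $\lambda$. We recall from \cite{St,HK} that:
\begin{itemize}
\item the restricted $L_\lambda$ are exactly the simple functors on spaces of dimension $\le h$ with all linear maps;
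\item those with exactly $l$ parts vanish in dimension $<l$, and their values on $\F_p^l$ are all the simple $\GL_l(\F_p)$-modules;
\item for $\lambda^{\max}=(p-1)(h,\dots,2,1)$, the value on $\F_p^h$ is the Steinberg module.
\end{itemize}
By descending induction on $l$, a class of $\VI_h$-modules that contains these $L_\lambda$, and has the two-out-of-three property for short exact sequences, contains every module.

\subsection{A computation of weights}
Fix a partition $h=k_1+\dots+k_m$. Let $\Sigma$ be the affine space over $\kappa$ with coordinates $t_{b,b',i}$, for $1\le b,b'\le m$ and $1\le i\le\min(k_b,k_{b'})$. It carries a Frobenius module $N$ with basis $e_{b,i}$, for $1\le i\le k_b$, and
\[
Fe_{b,i}=e_{b,i+1}\quad(i<k_b),\qquad Fe_{b,k_b}=\sum_{b',i}t_{b,b',i}\,e_{b',i}.
\]
This is a semilinear version of the slices to nilpotent orbits in \cite{MV}. Put
\[
\deg e_{b,i}=p^{i-1},\qquad\deg t_{b,b',i}=p^{k_b}-p^{i-1}>0.
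\]
Then $F$ multiplies degrees by $p$. So each $M_N$ is $\mathbb G_m$-equivariant, and $\RH(M_N)$ is $\Z[1/p]$-graded, functorially in $M$.

\begin{lemma}\label{lem:weights}
For restricted $\lambda$, the degree zero part $H^*_\m(\RH((L_\lambda)_N))_0$ vanishes unless $m=1$ and $\lambda=\lambda^{\max}$. If $m\ge2$, then $H^*_\m(\RH(M_N))_0=0$ for every $M$.
\end{lemma}

\begin{proof}
The second statement follows from the first by two-out-of-three. For the first, $(L_\lambda)_N=\Sol(L_\lambda(N))$ by \eqref{eq:fitting}. It is enough to show that the local cohomology of the graded free module $L_\lambda(N)$ lies in negative degrees. This holds if its generators have degree less than $\sum\deg t_{b,b',i}$.

Let $w_1\ge\dots\ge w_h$ be the degrees of the $e_{b,i}$. The generators have degree at most
\[
\sum_i\lambda_iw_i\le(p-1)\sum_{i\le j}\max(w_i,w_j),
\]
and the inequality is strict unless $\lambda=\lambda^{\max}$. We compare the right side with $\sum\deg t_{b,b',i}$, block by block. One block of size $k$ contributes
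\[
(p-1)\sum_{i=1}^k ip^{i-1}=kp^k-\frac{p^k-1}{p-1}=\sum_{i=1}^k(p^k-p^{i-1})
\]
to both sums. A pair of distinct blocks of sizes $k\ge k'$ contributes
\[
\Theta=k'(p^k+p^{k'})-2\,\frac{p^{k'}-1}{p-1}
\]
to $\sum\deg t_{b,b',i}$. To the other sum it contributes only
\[
k'(p^k-p^{k'})+(p-1)\sum_{i=1}^{k'}(2i-1)p^{i-1}=\Theta-(p^{k'}-1).\qedhere
\]
\end{proof}

\subsection{Flatness}
\begin{theorem}\label{thm:J}
We have $\fd J_l\le h-l$.
\end{theorem}

\begin{proof}
We work on the space $\mathrm{Mat}_h$ of matrices over $\kappa$. The locus $X$ where the bound fails is closed by Lemma \ref{lem:lc}, and it is stable under change of basis. There are finitely many orbits, since a Frobenius module over $\kappa$ is the sum of a trivial module and of nilpotent Jordan blocks.

{\bf Step 1.} Consider the space $\Sigma$ for $m=1$. There $G_N$ is the group of roots of $f(T)=T^{p^h}-\sum_i t_iT^{p^{i-1}}$. Elements $x_1,\dots,x_l$ generate this group at a geometric point exactly when
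\[
f(T)=\prod_{v\in\F_p^l}(T-v\cdot x)^{p^{h-l}}.
\]
So the reduced scheme of full homomorphisms is $\Spec\kappa[x_1,\dots,x_l]$. It is regular and finite over $\Sigma=\mathbb A^h$, so its ring has projective dimension $h-l$. The same is true of its Frobenius twists, and the bound follows for the perfection.

The map $\GL_h\times\Sigma\to\mathrm{Mat}_h$ is smooth, since its source is the space of matrices with a cyclic vector. Its image contains every orbit with at most one nilpotent block. These orbits are therefore disjoint from $X$.

{\bf Step 2.} Suppose $X\neq\emptyset$, and let $\mathcal O$ be an orbit that is open in $X$. Its nilpotent blocks have sizes $k_1,\dots,k_m$, with $m\ge2$. Form $\Sigma$ for these sizes, and embed it in $\mathrm{Mat}_h$ by adding a trivial summand of rank $h_0=h-\sum k_b$ and degree $0$. The origin $x$ of $\Sigma$ lies in $\mathcal O$. We claim that $T_x\mathcal O$ contains every coordinate direction not in $\Sigma$.

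Frobenius has derivative zero, so infinitesimal changes of basis produce arbitrary variations of $Fe$ for all basis vectors $e$ other than the $e_{b,k_b}$. It remains to consider the lines $Fe_{b,k_b}=se'$, where $e'$ lies in the trivial summand or $e'=e_{b',i}$ with $i>k_b$. Then $se'=F^{k_b}v$ for some $v$ in the other summands. Replacing $e_{b,1}$ by $e_{b,1}-v$ shows that the whole line lies in $\mathcal O$. This proves the claim.

The stabilizer of $x$ has dimension
\[
\sum_b\dim\ker F^{k_b}=\sum_{b,b'}\min(k_b,k_{b'})=\dim\Sigma.
\]
So $\Sigma$ meets $\mathcal O$ transversally at $x$, and $x$ is isolated in $\Sigma\cap X$. Near $(1,x)$, the fiber of $\GL_h\times\Sigma\to\mathrm{Mat}_h$ has dimension $\dim\Sigma$. Hence this map is flat at $(1,x)$.

{\bf Step 3.} By Step 2, the bound fails on $\Sigma$ at $x$, and holds on a punctured neighborhood of $x$. Lemma \ref{lem:lc} gives nonzero local cohomology in degree $0$. This contradicts Lemma \ref{lem:weights}, applied to $M=J_l(\F_p^{h_0}\oplus-)$.
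\end{proof}

\begin{corollary}\label{cor:GL}
For every $r$, the perfect scheme of full homomorphisms $\Lambda\to G_N$ is faithfully flat over $R$.
\end{corollary}

\begin{proof}
Surjectivity is clear, and for $r=1$ flatness is the case $l=h$ of the theorem. Each map $G_{N/p^{s+1}}\to G_{N/p^s}$ is locally the perfection of a finite flat map, given by equations $x^{(p)}=xB+c$. A homomorphism to $G_N$ is full exactly when its reduction to $G_{N/p}$ is full. The general case follows by base change.
\end{proof}

\subsection{A criterion for vanishing}
For $k<h$ let $\tau_k(M)$ be the kernel of $M(\F_p^k)\to M(\F_p^{k+1})$, and put $\tau_h(M)=M(\F_p^h)$. These functors are left exact. We have $\tau_k(J_l)=0$ for $l\ne k$, while $\tau_k(J_k)$ contains the socle of $J_k$.

\begin{lemma}\label{lem:cousin}
Let $C$ be a bounded below complex of $\VI_h$-modules. Suppose that, for each $k$, $R\tau_k(C)$ has no cohomology in degrees $\le h-k$. If $R$ has finite weak global dimension, then $H^0(\RH(C_N)\otimes^L_RX)=0$ for every $R$-module $X$.
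\end{lemma}

\begin{proof}
Represent $C$ by a minimal complex of injectives, so that the differentials kill the socles. If a summand of $J_k$ first occurs in degree $s$, its socle gives a nonzero class in $R^s\tau_k(C)$. So $s>h-k$. Now apply Theorem \ref{thm:J}.
\end{proof}

Fix a space $U_0$ of dimension $k$, and put $c=h-k$. Define a $\VI_c$-module by
\[
(\delta_kM)(U)=M(U_0\oplus U)^{\Hom(U,U_0)}.
\]
Then $\tau_k=\tau_0\delta_k$. The group $\Hom(U,U_0)$ acts freely on $\Inj(U_0\oplus U,\F_p^l)$, and $\delta_kJ_l$ is a sum of copies of $J_{l-k}$. Hence
\begin{equation}\label{eq:shift}
R\tau_k=R\tau_0\circ R\delta_k,\qquad (R^j\delta_kM)(U)=H^j(\Hom(U,U_0),M(U_0\oplus U)).
\end{equation}
We write $\hh^i=R^i\tau_0$.

\begin{lemma}\label{lem:h}
Let $M$ be a $\VI_c$-module.
\begin{enumerate}
\item If $M$ is flat, then $\hh^i(M)=0$ for $i\ne c$.
\item If $M(\F_p^c)=0$, then $\hh^c(M)=0$.
\item If $\lambda\ne\lambda^{\max}$ is restricted, then $\hh^c(L_\lambda)=0$.
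\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $c>0$. Take $\Sigma=\mathbb A^c$, for a single block of size $c$. The natural map $\tau_0(M)\otimes\kappa\to R\Gamma_\m(\RH(M_N))_0$ is an isomorphism for $M=J_l$. Indeed, by Step 1 above, $\RH((J_l)_N)$ is the perfection of $\kappa[x_1,\dots,x_l]$ with $\deg x_i=1$. Taking injective resolutions gives
\[
\hh^i(M)\otimes\kappa=H^i_\m(\RH(M_N))_0
\]
for all $M$. This proves (1). In (2) the module is supported on the hyperplane $t_1=0$. Part (3) is Lemma \ref{lem:weights}.
\end{proof}

\section{Symplectic full homomorphisms in characteristic $p$}\label{sec:Sp}

\subsection{The level scheme}
Now $h=2g$, and $\mathsf J$ is the matrix of the form on $\Lambda$. Put $V=\Lambda/p$ and $G=\GSp(V)$. We take $N=W_r(R)\otimes\Lambda$ and $F=B\sigma$, where
\begin{equation}\label{eq:B}
B=\alpha\cdot\mathrm{diag}(1_g,\xi1_g),\qquad\alpha\in\Sp_{2g}(W_r(R)),\quad\xi\in W_r(R).
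\end{equation}
Let $\xi_0\in R$ be the reduction of $\xi$. Call a point \emph{special} if $\xi_0$ vanishes there. Let $i$ and $j$ be the inclusions of the special locus and of its complement.

Identify $\Lambda$ with its dual. A homomorphism $\Lambda\to G_N$ is then a matrix $\Psi$ with $\Psi B=\sigma(\Psi)$. It is full when each induced map $U_y\to\Lambda$ is injective. Let $Z_r$ be the perfect scheme of full $\Psi$ such that
\begin{equation}\label{eq:rowcol}
\Psi^t\mathsf J\Psi=\Psi\mathsf J\Psi^t=z\mathsf J
\end{equation}
for some scalar $z$. As in \cite{W}, there is a condition on both rows and columns.

At a non-special point, \eqref{eq:rowcol} says that $\Psi$ is a similitude. To understand a special point, write $F^n=B_n\sigma^n$. For large $n$ we have $B_n\mathsf JB_n^t=0$, so $\ker\Psi=N_y^{\mathrm{nil}}$ is coisotropic. Thus $z=0$, the rank of $U_y$ is at most $g$, and \eqref{eq:rowcol} says that $\Psi(U_y)$ is isotropic. Equivalently, the kernel of $\Lambda\to G_N(y)$ is coisotropic. In both cases the geometric fiber of $Z_r$ is nonempty, and $\GSp(\Lambda)$ acts transitively on it by Witt's theorem.

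\begin{theorem}\label{thm:Sp}
The scheme $Z_r$ is faithfully flat over $R$.
\end{theorem}

The proof occupies the rest of this section. We may take $R$ to be the perfection of the coordinate ring of the smooth $\F_p$-scheme of pairs $(\alpha,\xi)$. Then $R$ has finite weak global dimension. Until \S\ref{sub:poly} we work with $N/p$, which we again call $N$.

Let $I$ be the direct image of $\F_p$ from $Z_1$. Let $\Iso(U,V)$ be the set of injections $U\to V$ with isotropic image, and define a $\VI_g$-module with $G$-action by
\[
\bar I(U)=\bar I_g(U)=\Fun(\Iso(U,V),\F_p).
\]
Let $N'$ be the Frobenius module of rank $g$ whose matrix is the upper left block of $\alpha$. On the special locus, projection to the first $g$ coordinates identifies $\Sol(N)$ with $\Sol(N')$. Therefore
\begin{equation}\label{eq:special}
i^*I=i^*\bar I_{N'}.
\end{equation}

\subsection{Isotropic subspaces}
Let $\mathcal P$ be the poset of isotropic subspaces of $V$, including $0$. A covariant functor $T$ on $\mathcal P$ gives a $\VI_g$-module
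\[
T^\sharp(U)=\prod_{\iota\in\Iso(U,V)}T(\iota U).
\]
This construction is exact. It sends the constant functor to $\bar I$. It sends the indecomposable injective attached to $A_0$, which is the indicator of $\{A\subset A_0\}$, to $J_{\dim A_0}$.

\begin{lemma}\label{lem:chi}
For any subspace $Y\subset V$, let $\chi_Y$ be the indicator functor of $\mathcal D=\{A\in\mathcal P:A\subset Y^\perp\}$. Then $\fd\chi_Y^\sharp\le\lfloor\frac12\dim Y\rfloor$. In particular $\bar I$ is flat.
\end{lemma}

\begin{proof}
Let $2n$ be the rank of the form on $Y$. The maximal elements of $\mathcal D$ have dimension $g-n$. In the minimal injective resolution of $\chi_Y$, the injective attached to $A_0$ occurs only if $A_0\in\mathcal D$, and its multiplicity in degree $s$ is $\dim\widetilde H^{s-1}(\mathcal D_{>A_0})$.

Now $\mathcal D_{>A_0}$ is the poset of nonzero isotropic subspaces of $(Y^\perp\cap A_0^\perp)/A_0$. If this space has a nonzero radical, adding the radical contracts the poset. Otherwise the poset is a symplectic building, and the Solomon--Tits theorem forces $s=g-n-\dim A_0$. Theorem \ref{thm:J} and \eqref{eq:res} give $\fd\chi_Y^\sharp\le n$.
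\end{proof}

Injective resolutions also show that $\hh^s(T^\sharp)=\Ext^s(\epsilon_0,T)$, where $\epsilon_0$ is the simple functor supported at $0$. Let $\St_V$ be the top reduced homology of the building of $V$, a projective $\F_p[G]$-module. For a vector space $L$, let $\St(L)$ be the Steinberg module of $\GL(L)$. Let $\bar I^{\mathrm{top}}\subset\bar I$ be the submodule concentrated in dimension $g$. We obtain
\begin{equation}\label{eq:St}
\hh^g(\bar I)=\St_V^\vee,\qquad\hh^g(\bar I^{\mathrm{top}})=\bigoplus_{L\text{ Lagrangian}}\St(L)^\vee.
\end{equation}
Up to sign, the map between them is dual to the map $s\mapsto(s_L)$ that sorts the chambers of a cycle according to their Lagrangian.

On modules $\rho$ concentrated in dimension $g$, the functor $\hh^g$ is exact by Lemma \ref{lem:h}(1). Each summand in \eqref{eq:St} is its value on the regular representation. Hence
\begin{equation}\label{eq:top}
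\hh^g(\rho)=\Hom_{\GL_g(\F_p)}(\St(\F_p^g),\rho).
\end{equation}

Fix a Lagrangian $L_0$, and let $\Pi$ be the set of linear maps $V\to L_0$ with coisotropic kernel.

\begin{lemma}\label{lem:retract}
Let $M$ be a functor on all linear maps between spaces of dimension $\le g$, and let $K$ be a finite-dimensional vector space. Let $\theta:M\to\bar I\otimes K$ be a map of $\VI_g$-modules, with components $\theta_\iota:M(U)\to K$ for $\iota\in\Iso(U,V)$. Suppose that for every $\pi\in\Pi$ there is $r_\pi:K\to M(L_0)$ with $r_\pi\theta_\iota=M(\pi\iota)$ for all $\iota$. Then $\hh^g(\theta)$ is injective.
\end{lemma}

\begin{proof}
Composing with the $r_\pi$, we may assume that $K=\Fun(\Pi,M(L_0))$. Now $\theta$ is natural in $M$, and the source and target of $\hh^g(\theta)$ are exact functors of $M$. So we may assume that $M$ is simple. By Lemma \ref{lem:h}(3), we may assume that it is the Steinberg module in dimension $g$.

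By \eqref{eq:top}, a nonzero element of $\hh^g(M)$ gives isomorphisms $u_L:\St(L)\to M(L)$ for all Lagrangians $L$. Its image in $\Hom(\St_V,K)$ is
\[
s\longmapsto\pm\sum_L\theta_{L\subset V}(u_L(s_L)).
\]
Choose a symplectic basis in which $L_0$ is a coordinate subspace. Let $s$ be its apartment, and let $\pi$ be the coordinate projection to $L_0$. The only coordinate Lagrangian on which $\pi$ is injective is $L_0$. So $r_\pi$ takes the displayed sum to $\pm u_{L_0}(s_{L_0})\ne0$.
\end{proof}

\subsection{Simple modules}
Let $\mathbb M$ be the reduced variety of matrices satisfying \eqref{eq:rowcol}. It is a monoid with unit group $\GSp_{2g}$. Its singular elements are those with isotropic image and coisotropic kernel. Over any field, those of rank $k$ form the orbit $\Sp\cdot e_k\cdot\Sp$, where $e_k$ is the projection to the first $k$ coordinates. Since $e_k$ is a limit of diagonal similitudes, $\GSp_{2g}$ is dense in $\mathbb M$.

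By Steinberg \cite{St}, every simple $\F_p[G]$-module has the form $E=E_\lambda\otimes\nu^a$. Here $\nu$ is the multiplier, $0\le a<p-1$, and $\lambda$ is a restricted partition with at most $g$ parts. The module $E_\lambda$ is the simple algebraic subquotient of $V^{\otimes|\lambda|}$ of highest weight $\lambda$. By density, $\mathbb M$ acts on it, and we write $E_\lambda(m)$ for the action of $m$.

Put $M=(\bar I\otimes E)^G$. For an isotropic subspace $A$ we have $M(A)=E^{Q_A}$, where $Q_A\subset G$ is the pointwise stabilizer of $A$.

\begin{lemma}\label{lem:simple}
If $a\ne0$, then $M=0$. If $a=0$, then $M$ is extendable, in such a way that every $m\in\mathbb M(\F_p)$ acts on $M(A)\subset E$ by $M(m|_A)$. In both cases the sheaf $(I\otimes E)^G$ is flat.
\end{lemma}

\begin{proof}
Let $A$ be the image of $e_k$. Then $Q_A=H\rtimes\GSp_{2g-2k}(\F_p)$, where $H$ is the unipotent radical of the stabilizer of $A$, and $\GSp_0=\mathbb G_m$. By Smith's theorem \cite{Sm}, $E_\lambda^H$ is the simple module of highest weight $\lambda$ for the Levi subgroup:
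\[
E_\lambda^H=L_{(\lambda_1,\dots,\lambda_k)}(A)\boxtimes E_{(\lambda_{k+1},\dots,\lambda_g)}.
\]
If $a\ne0$, this shows that $E^{Q_A}=0$ for $k=g$, and hence for all $k$. Then $(I\otimes E)^G$ is flat by Lemma \ref{lem:shriek}.

Let $a=0$. The image of $E(e_k)$ is a $\GL(A)$-submodule of $E^{Q_A}$. If $\lambda_{k+1}\ne0$, the displayed formula gives $E^{Q_A}=0$. If $\lambda_{k+1}=0$, then $E^{Q_A}$ is simple, and the image contains the highest weight vector. So in both cases $M(A)$ is the image of $E(e_k)$. Since $E(m)E(e_k)=E(me_k)$, the action of $m$ on $M(A)$ depends only on $m|_A$. Every linear map between isotropic subspaces is induced by an element of $\mathbb M(\F_p)$, so this extends $M$.

The matrix $E(B)$ defines a free Frobenius module $E(N)$. Consider the map
\[
\Sol(E(N))\longrightarrow(I\otimes E)^G,\qquad v\longmapsto(\Psi\mapsto E(\Psi)v).
\]
It is an isomorphism at non-special points. At a special point, fix $\Psi$ and put $A=\Psi(U_y)$. For large $n$ the fixed vectors span the image of $E(B_n)$. Both $B_n$ and $\Psi B_n=\sigma^n(\Psi)$ are elements of $\mathbb M$ of rank $\dim A$, and the second has image $A\otimes\Omega$. So $E(\Psi)$ maps the image of $E(B_n)$ isomorphically onto $M(A)\otimes\Omega$. The map is therefore an isomorphism of sheaves, and its source is flat.
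\end{proof}

\subsection{Invariants and extension of scalars}
Forming invariants under a group of order divisible by $p$ need not commute with tensor products. The next result is the main point of the proof at level $p$.

\begin{proposition}\label{prop:inv}
With $E$ and $M$ as above, the map
\[
\RH(M_{N'})\otimes_RX\longrightarrow\bigl(\RH(\bar I_{N'})\otimes_RX\otimes E\bigr)^G
\]
is surjective for every $R$-module $X$.
\end{proposition}

\begin{proof}
Put $\widetilde M=R\Gamma(G,\bar I\otimes E)$. As $\bar I$ is flat, the target is $H^0(\RH(\widetilde M_{N'})\otimes^LX)$. We will apply Lemma \ref{lem:cousin} to the cone of $M\to\widetilde M$. Fix $k$ and put $c=g-k$. It is enough to show that $R\tau_kM$ and $R\tau_k\widetilde M$ vanish in degrees $<c$, and that the map between them is bijective in degree $c$ and injective in degree $c+1$.

{\bf Step 1.} Write $V=U_0\oplus V'\oplus U_0'$, where $U_0$ and $U_0'$ are dual isotropic subspaces of dimension $k$, and $V'$ is their orthogonal complement. Write $Q_{U_0}=H\rtimes G'$, with $G'=\GSp(V')$, and form $\bar I_c$ using $V'$. By \eqref{eq:shift},
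\[
R\delta_k\bar I=\Ind_{Q_{U_0}}^G\bar I_c .
\]
Since $\bar I_c$ is flat, Lemma \ref{lem:h}(1) and Shapiro's lemma give
\[
R\tau_k\widetilde M=R\Gamma(Q_{U_0},\hh^c(\bar I_c)\otimes E)[-c].
\]

Put $M^j=R^j\delta_kM$. A linear map $U\to U'$ gives compatible maps $\Hom(U',U_0)\to\Hom(U,U_0)$ and $M(U_0\oplus U)\to M(U_0\oplus U')$. So \eqref{eq:shift} shows that $M^j$ is extendable, and hence flat. Therefore $R\tau_kM$ vanishes in degrees $<c$, and
\[
R^{c+j}\tau_kM=\hh^c(M^j).
\]

{\bf Step 2.} We prove surjectivity in degree $c$. We have $M^0=(\bar I_c\otimes E^H)^{G'}$, and the map is
\[
\hh^c\bigl((\bar I_c\otimes E^H)^{G'}\bigr)\longrightarrow\bigl(\hh^c(\bar I_c)\otimes E^H\bigr)^{G'}.
\]
With $\bar I_c^{\mathrm{top}}$ in place of $\bar I_c$, this map is an isomorphism by \eqref{eq:top}. The map $\hh^c(\bar I_c^{\mathrm{top}})\to\hh^c(\bar I_c)$ is surjective by Lemma \ref{lem:h}(2). It splits $G'$-equivariantly, because its target $\St_{V'}^\vee$ is projective. Surjectivity follows.

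{\bf Step 3.} We prove injectivity in every degree $c+j$. We may assume $a=0$. After restricting from $Q_{U_0}$ to $H$, the map becomes $\hh^c(\theta)$, where
\[
\theta:M^j\longrightarrow\bar I_c\otimes H^j(H,E).
\]
By Shapiro's lemma, its component at $\iota:U\to V'$ is induced by the inclusion $M(U_0\oplus\iota U)\subset E$ and by the homomorphism $H\to\Hom(U,U_0)$ through which $H$ acts on $U_0\oplus\iota U$. We verify the hypothesis of Lemma \ref{lem:retract} for $V'$.

Let $L_0\subset V'$ be Lagrangian, and let $\pi:V'\to L_0$ have coisotropic kernel. The map $\tilde\pi=\mathrm{id}\oplus\pi\oplus0$ lies in $\mathbb M(\F_p)$, and $E(\tilde\pi)$ maps $E$ to $M(U_0\oplus L_0)$. For $f\in\Hom(L_0,U_0)$, extend $f\pi$ by zero to an endomorphism $\psi_f$ of $V$. Put $n_f=1+\psi_f-\psi_f^*$, where $*$ denotes the adjoint. The image of $\psi_f^*$ lies in $(\ker\pi)^\perp\subset\ker\pi$. It follows that $f\mapsto n_f$ is a homomorphism to $H$, and that
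\[
\tilde\pi\,n_f=(1+f)\,\tilde\pi.
\]
So $f\mapsto n_f$ and $E(\tilde\pi)$ together induce a map $r_\pi:H^j(H,E)\to M^j(L_0)$. By Lemma \ref{lem:simple}, $r_\pi\theta_\iota$ is induced by $f\mapsto f\pi\iota$ and $M(\mathrm{id}\oplus\pi\iota)$. Thus it equals $M^j(\pi\iota)$, as required.
\end{proof}

\subsection{Level $p$}\label{sub:levelp}
We now show that $I$ is flat. Put
\[
P=\RH(I),\qquad P_!=\RH(j_!j^*I),\qquad\bar P=\RH(\bar I_{N'}),\qquad\bar R=\RH(i_*\F_p).
\]
The modules $P_!$ and $\bar P$ are flat, and \eqref{eq:special} gives an exact sequence
\[
0\to P_!\to P\to\bar P\otimes_R\bar R\to0.
\]
Let $X$ be an $R$-module, and put $X'=\Tor_1(\bar R,X)$. Then $\Tor_1(P,X)$ is the kernel of the boundary map $\bar P\otimes X'\to P_!\otimes X$.

Suppose this kernel is nonzero. Then it contains a simple $\F_p[G]$-module. So for some simple $E$ there is a nonzero $\eta\in(\bar P\otimes X'\otimes E)^G$ with boundary zero. By Proposition \ref{prop:inv}, $\eta$ comes from some $\eta'\in\RH(M_{N'})\otimes X'$. Put $\cF=(I\otimes E)^G$. The boundary of $\eta$ is the image of $\eta'$ under
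\[
\RH(M_{N'})\otimes X'\longrightarrow\RH(j_!j^*\cF)\otimes X\longrightarrow P_!\otimes E\otimes X.
\]
The first map is injective because $\cF$ is flat (Lemma \ref{lem:simple}). The second is injective because $j_!j^*((I\otimes E)/\cF)$ is flat (Lemma \ref{lem:shriek}). So $\eta'=0$, a contradiction.

\subsection{Polynomial functors}\label{sub:poly}
Consider covariant functors on the lattice of \emph{all} subspaces of $V$. The indecomposable projectives are the indicators $P_Y$ of the sets $\{Y':Y'\supset Y\}$, and $P_Y\otimes P_{Y'}=P_{Y+Y'}$. Let $t_s(\Phi)$ be the largest dimension of a subspace $Y$ such that $P_Y$ occurs in degree $s$ of the minimal projective resolution of $\Phi$.

\begin{lemma}\label{lem:reg}
Let $\Phi$ be a functor on finite-dimensional $\F_p$-vector spaces, with finite-dimensional values, that is polynomial of degree $\le d$ in the sense of Eilenberg--Mac\,Lane. Then its restriction to the subspaces of $V$ satisfies $t_s(\Phi)\le s+d$.
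\end{lemma}

\begin{proof}
We begin with the identity functor, where the computation goes back to Lusztig \cite{Lu}. A full flag $(V_n)$ filters it, and the graded pieces are the indicators of the sets $\mathcal D=\{Y:Y\cap V_n\not\subset V_{n-1}\}$. For such an indicator, $P_Y$ occurs only if $Y\in\mathcal D$, and its multiplicity in degree $s$ is $\dim\widetilde H_{s-1}(\mathcal D_{<Y})$. If $Y\not\subset V_n$, intersecting with $V_n$ contracts this poset. Otherwise it is the poset of proper nonempty affine subspaces of an affine space of dimension $\dim Y-1$. By Folkman's theorem on geometric lattices \cite{F}, we then have $s=\dim Y-1$. Tensor products of resolutions now give the lemma for $Y\mapsto Y^{\otimes d}$.

In general we use induction on $d$ and then on $s$, the case $d=0$ being clear. The $d$-th cross effect of $\Phi$ is additive in each variable. It gives a map to $\Phi$ from a sum of copies of $Y\mapsto Y^{\otimes d}$, whose cokernel $\Phi''$ has degree $<d$ and whose kernel $\Phi'$ has degree $\le d$. Hence $t_s(\Phi)\le\max(t_s(\Phi''),\,s+d,\,t_{s-1}(\Phi'))\le s+d$.
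\end{proof}

Let $\mathfrak g$ be the Lie algebra of $\GSp(V)$, viewed as a finite abelian group. For $A\in\mathcal P$, let $\mathfrak g_A$ be the subgroup of elements that kill $A$. Writing $D^b$ for divided powers, we have an exact sequence
\begin{equation}\label{eq:gA}
0\to D^2(A^\perp)\to\mathfrak g_A\to\F_p\to0,
\end{equation}
where the last map is the multiplier. This holds also for $p=2$.

\begin{lemma}\label{lem:coh}
For $n\ge1$ and $m\ge0$, the functor $T(A)=H^n(\mathfrak g_A^m,\F_p)$ satisfies $\fd T^\sharp\le n-1$.
\end{lemma}

\begin{proof}
The cohomology of an elementary abelian $p$-group is naturally a symmetric algebra if $p=2$, and the tensor product of an exterior and a symmetric algebra if $p>2$. So by \eqref{eq:gA}, $T$ has a filtration whose pieces have the form $A\mapsto\Phi(A^\perp)^\vee$, where
\[
\Phi(Y)={\textstyle\bigwedge^a}\bigl(D^2(Y)^m\bigr)\otimes D^b\bigl(D^2(Y)^m\bigr),\qquad a+b\le n.
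\]
Lemma \ref{lem:reg} gives $t_s(\Phi)\le s+2n$. Moreover $D^2(Y)$ is spanned by the tensors $v\otimes v$. So $\Phi(Y)$ is spanned by elements involving at most $n$ vectors, and $t_0(\Phi)\le n$.

Evaluate the minimal resolution of $\Phi$ at $A^\perp$ and dualize. This gives a right resolution by sums of the functors $\chi_Y$. By Lemma \ref{lem:chi} and \eqref{eq:res}, the flat dimension is at most
\[
\max\Bigl(\lfloor n/2\rfloor,\ \sup_{s\ge1}\bigl(\lfloor(s+2n)/2\rfloor-s\bigr)\Bigr)=n-1.\qedhere
\]
\end{proof}

\subsection{Level $p^r$}
For $1\le s\le r$ let $\pi_s:Z_s\to\Spec R$ be the level scheme of $N/p^s$. The group $\mathfrak g$, which is the kernel of $\GSp(\Lambda/p^{s+1})\to\GSp(\Lambda/p^s)$, acts transitively on the geometric fibers of the surjection $\rho:Z_{s+1}\to Z_s$. The stabilizer of a non-special point is trivial. The stabilizer of a special point is $\mathfrak g_A$, where $A$ is the reduction of $\Psi(U_y)$ modulo $p$. In particular, the stabilizer depends only on the image of the point in $Z_1$.

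Let $\cH^n$ be the quotient of the constant sheaf $H^n(\mathfrak g,\F_p)$ on $Z_1$ whose stalks are the cohomology groups of these stabilizers. By Shapiro's lemma, the map $\F_p\to\rho_*\F_p$ identifies $H^n(\mathfrak g,\rho_*\F_p)$ with the pullback of $\cH^n$ to $Z_s$. Let $\cH^n_m$ be the degree $n$ part of $(\cH^\bullet)^{\otimes m}$, and use the same symbol for its pullbacks. We claim that
\begin{equation}\label{eq:claim}
\fd\pi_{s*}\cH^n_m\le n\qquad\text{for all }n,m\ge0.
\end{equation}
The case $s=r$, $n=0$ is Theorem \ref{thm:Sp}.

Let $s=1$. For $n=0$ the claim was proved in \S\ref{sub:levelp}. For $n\ge1$ the sheaf is $i_*i^*(T^\sharp)_{N'}$, with $T$ as in Lemma \ref{lem:coh}. Its flat dimension is at most $(n-1)+1$.

Assume \eqref{eq:claim} for $s$, and put $P=\RH(\pi_{s+1,*}\cH^n_m)$. Then
\[
H^q(\mathfrak g,P)=\RH\bigl(\pi_{s*}(\cH^n_m\otimes\cH^q)\bigr)
\]
is a summand of $\RH(\pi_{s*}\cH^{n+q}_{m+1})$, so its flat dimension is at most $n+q$. For any $R$-module $X$, the complex
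\[
R\Gamma(\mathfrak g,P\otimes^LX)=R\Gamma(\mathfrak g,P)\otimes^LX
\]
therefore has no cohomology in degrees $<-n$. Here we used that $R$ has finite weak global dimension. The lowest nonzero cohomology group of the bounded complex $P\otimes^LX$ has nonzero invariants, since $\mathfrak g$ is a $p$-group. So it lies in degree $\ge-n$, and $\fd P\le n$. This proves \eqref{eq:claim}, and with it Theorem \ref{thm:Sp}. \qed

\section{Full level structures over perfectoid rings}\label{sec:perfd}

\subsection{The symplectic condition is closed}
Let $\cG$ be principally polarized. The symplectic full homomorphisms form a constructible subset of $\uHom(\Lambda,\cG[p^r])$, and we check that it is stable under specialization. Within characteristic $0$ this is clear. Within characteristic $p$ the kernel can only grow. For a specialization from characteristic $0$ to characteristic $p$, work over a valuation ring with algebraically closed fraction field. The kernel is the group of points of the connected part. Its annihilator under the Weil pairing is the group of points of the multiplicative part, which lies in the connected part. So the subset is closed.

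\subsection{Proof of Theorem \ref{thm:main}}
Write $S=W(S^\flat)/\xi$. We use Dieudonn\'e theory over perfectoid rings \cite[\S4 and \S5.1]{ALB}, due to Lau \cite{La} for odd $p$. After a suitable normalization by Frobenius, it attaches to $\cG$ a finite projective Frobenius module $N$ of rank $h$ over $W(S^\flat)$. The cokernel of the linearization $f:\sigma^*N\to N$ is finite projective over $S$. The construction commutes with base change and Cartier duality. The corresponding functor on finite locally free group schemes of $p$-power order is exact and fully faithful. Applied to maps from $\Z/p^r\Z$, it gives
\begin{equation}\label{eq:dieu}
\cG[p^r](S')=\Hom_F(N,W_r(S'^\flat))=G_{N/p^r}(S'^\flat)
\end{equation}
for every perfectoid $S$-algebra $S'$.

A principal polarization gives a perfect alternating form on $N$, with $\langle Fx,Fy\rangle=\xi\,\sigma\langle x,y\rangle$ for a suitable choice of $\xi$. Under \eqref{eq:dieu}, the dual form corresponds to the Weil pairing. The kernel of $f$ modulo $\xi$ is a Lagrangian summand. Since $W(S^\flat)$ is $\xi$-complete, there is a Lagrangian decomposition $\sigma^*N=L'\oplus L$ with $L$ lifting this kernel. The map $f|_{L'}\oplus\xi^{-1}f|_L$ is an isometry. So $N/p^r$ has the form \eqref{eq:B}, locally on $\Spec S^\flat$.

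Let $Z$ be the perfect $S^\flat$-scheme of Corollary \ref{cor:GL} in case (1), and that of Theorem \ref{thm:Sp} in case (2). We claim that \eqref{eq:dieu} identifies our functor with $S'\mapsto Z(S'^\flat)$.

The conditions on both sides are closed. The ring $S'$ embeds in a product of perfectoid valuation rings with algebraically closed fraction fields \cite[\S8]{BS}, and $S'^\flat$ embeds in the product of their tilts. So we may assume that $S'$ is such a valuation ring, and test the conditions at the generic point. On both sides, fullness means that $\Lambda$ surjects onto the group \eqref{eq:dieu}. If $S'$ has characteristic $0$, the generic point of $S'^\flat$ is not special, and both symplectic conditions ask for a similitude. If $S'$ has characteristic $p$, the point is special, and both ask for a coisotropic kernel. This proves the claim.

Let $C$ be the $\xi_0$-adic completion of the coordinate ring of $Z$. By the tilting equivalence \cite[Theorem 3.10]{BS}, the perfectoid ring $W(C)/\xi$ represents our functor. Since $Z$ is faithfully flat over $S^\flat$, the ring $W(C)$ is $(p,\xi)$-completely faithfully flat over $W(S^\flat)$. Reducing modulo $\xi$ proves the theorem. \qed

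\subsection{Comparison with the normalization}
We now prove Theorem \ref{thm:siegel}. Recall from \cite[Theorems 10.9 and 10.11]{BS} that a finite, finitely presented algebra over a perfectoid ring has a universal map to a perfectoid ring. This map is an isomorphism after inverting $p$ if the algebra is \'etale there.

Let $\mathcal Z\to\cA$ be the reduced scheme of symplectic full homomorphisms. The group $\GSp(\Lambda)$ acts transitively on its geometric fibers, so its generic fiber is dense. Thus $\cA(p^r)$ is the normalization of $\mathcal Z$. We first show that $\cA(p^r)\to\mathcal Z$ is a universal homeomorphism. It is enough to check injectivity on $\kappa$-points.

{\bf Step 1.} At an ordinary point of $\cA$, Serre--Tate theory shows that the $p^r$-torsion is split by adjoining a primitive $p^r$-th root of unity and $p^r$-th roots of the coordinates $q_{ij}$, $i\le j$. This extension has degree $(p-1)p^{r-1}\cdot p^{rg(g+1)/2}$, which is the order of the stabilizer of a point of $\mathcal Z$ above the given point. So the map is a universal homeomorphism over the ordinary locus.

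{\bf Step 2.} Let $D$ be the completion of $\mathcal Z$ at a non-ordinary $\kappa$-point, and let $O=W(\kappa)[[t_1,\dots,t_d]]$ be the completion of $\cA$ below it. We must show that $\Spec D$ is irreducible. Put
\[
O_\infty=O[p^{1/p^\infty},t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}].
\]
Its $p$-adic completion $S$ is perfectoid and faithfully flat over $O$. The ring $L=(D\otimes_OS)_\perfd$ is a direct factor of the algebra in Theorem \ref{thm:main}(2). So if $a\in O$ lifts the Hasse invariant, then $(p,a)$ is a regular sequence on $L$.

The scheme $\Spec L$ is connected, because $L$ is $p$-complete and $L/p$ is local. By regularity of the sequence, functions on the complement of $V(p,a)$ extend uniquely to $\Spec L$. So this complement is connected as well. The map $\Spec L\to\Spec D$ is surjective, and hence $\Spec D\setminus V(p,a)$ is connected. By Step 1 it is homeomorphic to a normal Noetherian scheme, so it is irreducible. It is also dense in $\Spec D$.

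{\bf Step 3.} It follows that $\cA(p^r)$ and $\mathcal Z$ have the same points in every valuation ring with algebraically closed fraction field. By arc descent \cite[Corollary 8.11]{BS}, their pullbacks to any perfectoid ring have the same perfectoidization. Part (1) now follows from Theorem \ref{thm:main}(2). For part (2), take the perfectoid ring to be the perfection of an affine open subscheme of $\cA_{\F_p}$. It is faithfully flat over that subscheme, because $\cA$ is smooth.

{\bf Step 4.} For part (3), form $O_\infty$ and $S$ as in Step 2, and now put $L=(O_r\otimes_OS)_\perfd$. This ring is $p$-torsion free, and $L[1/p]=(O_r\otimes_OS)[1/p]$. By the open mapping theorem, $p^nL\subset O_r\otimes_OS$ for some $n$. Put
\[
C=L\cap(O_r\otimes_OO_\infty)[1/p].
\]
Then $C$ is dense in $L$, so $C/p=L/p$. This is flat over $O/p$ by part (1). Also $C$ is $p$-torsion free, and $C[1/p]$ is flat over $O[1/p]$. Hence $C$ is flat over $O$.

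Finally, any $x\in C$ lies in $(O_r\otimes_OO')[1/p]$ for some finite layer $O'$ of the tower $O_\infty$. For every $m$, the element $p^nx^m$ also lies in $O_r\otimes_OS$, and hence in $O_r\otimes_OO'$ by faithful flatness. This ring is Noetherian, so $x$ is integral over it. Thus $C$ is an integral extension of $O_r$, and is faithfully flat over $O$. \qed

\end{document}
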